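\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rot}{Rot}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Connected sums of $S^2\times S^1$ with maximum symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H_g$ be the connected sum of $g>1$ copies of $S^2\times S^1$. For every $g$ we find the maximum order of a finite group which acts on $H_g$ preserving orientation and acts faithfully on the fundamental group. With seven exceptions it is $4g^2$ for even $g$ and $2(g+1)^2$ for odd $g$. For $g\ge4$ we also classify the graphs and vertex groups of the extremal actions. For cyclic groups the maximum order is asymptotic to $3g^2/4$, and we find it exactly for all large $g$. This solves a problem of Zimmermann.

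The maximum order of actions which may reverse orientation is determined as well.
\end{abstract}

\noindent{\bf Keywords } finite group action, connected sum, graph of groups, Hurwitz-type bound

\tableofcontents

\section{Introduction}

This paper is about smooth actions of finite groups $G$ on the \emph{closed handle} $H_g=\#_g(S^2\times S^1)$, whose fundamental group is the free group $F_g$. Throughout, $g>1$. Since $H_g$ admits circle actions, the order of $G$ is unbounded in general. We call an action \emph{$\pi_1$-faithful} if the induced homomorphism $G\to\Out(F_g)$ is injective.

Write $m_g$ for the maximum order of an orientation-preserving $\pi_1$-faithful action on $H_g$, and $c_g$ for the same maximum over cyclic groups. Actions which reverse orientation are treated in Section 5.

The classical models for this question are the bound $84(g-1)$ for closed surfaces and the bound $12(g-1)$ for 3-dimensional handlebodies \cite{Z1}. Zimmermann \cite{Z3} discovered that closed handles behave quadratically. He proved
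$$m_g\le 24g(g-1)\quad(g\ge15),\qquad c_g\le4(g-1)^2\quad(g\ge3),$$
and he constructed actions of order $2g^2$ for even $g$, and cyclic actions of order about $36g^2/49$ for infinitely many $g$. He posed the problem of finding the optimal coefficient of $g^2$, for arbitrary groups and for cyclic groups. We know of no later improvement of these bounds; see \cite{Z4} for a survey and \cite{MZ} for polynomial bounds in higher dimensions.

Our first result gives the exact value of $m_g$ in every genus.

\begin{theorem}\label{mg}
The numbers $m_g$ are as follows.
\begin{center}
\begin{tabular}{|c|c|}
\hline $m_g$ & $g$\\\hline
$12(g-1)$ & $2$\\\hline
$24(g-1)$ & $3$\\\hline
$30(g-1)$ & $5,\ 9$\\\hline
$64(g-1)$ & $4,\ 7,\ 25$\\\hline
$4g^2$ & all other even $g$\\\hline
$2(g+1)^2$ & all other odd $g$\\\hline
\end{tabular}
\end{center}
\end{theorem}

An action on $H_g$ can be cut along invariant 2-spheres into orthogonal actions on 3-spheres. This gives a \emph{graph of the action}, of genus $g$ and with all degrees at least three (Section 2). The \emph{rose} of genus $g$ has one vertex and $g$ loops. The \emph{dipole} of genus $g$ has two vertices joined by $g+1$ edges. Which graphs carry the extremal actions?

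\begin{theorem}\label{graphs}
Let $g\ge4$. Every graph of an orientation-preserving $\pi_1$-faithful action of order $m_g$ on $H_g$ is

(1) the rose, if $g$ is even or $g=5$;

(2) the complete bipartite graph $K_{4,4}$ with every edge doubled, if $g=25$;

(3) the dipole, for all other $g$.

\noindent The vertex groups are unique up to conjugacy in $O(4)$, except for $g=12,23$, where there are two possibilities.
\end{theorem}

For cyclic groups put
$$\gamma(g)=\max\{6\alpha\beta \mid \alpha,\beta\ge1,\ 2\alpha+\beta=g,\ \gcd(3\alpha,2\beta)=1\},$$
where $\alpha,\beta$ are integers and the maximum of the empty set is $0$.

\begin{theorem}\label{cyclic}
For $g\ge9$,
$$\gamma(g)\le c_g\le\max\{\gamma(g),\,5g^2/8\}\le 3g^2/4 .$$
Moreover $c_g=\gamma(g)$ for all sufficiently large $g$, and $c_g/g^2\to3/4$.
\end{theorem}

So the two optimal coefficients asked for in \cite{Z3} are $4$ and $3/4$.

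Our approach comes from the work of C.~Wang, S.~Wang, Zhang and Zimmermann on graphs in $S^3$ with maximum symmetry \cite{WWZZ}. In their Lemma 3.2, the Euler characteristic of the quotient graph is combined with the orthogonal action of the vertex groups. A large group then forces the quotient to be a single edge, and the few possible edges can be listed. We apply this idea with vertex groups in $SO(4)$ instead of $SO(3)$, using the decomposition of closed handles from \cite{Z3}. The additional ingredient is a sharp comparison between the order of a subgroup of $SO(4)$ and the size of an invariant subset of $S^3$.

In Section 2 we recall the decomposition and prove two lemmas about its graph. In Section 3 we construct the extremal actions, prove the comparison, and deduce Theorem \ref{detailed}, which contains Theorems \ref{mg} and \ref{graphs}. Section 4 treats cyclic groups. In Section 5 we show that allowing orientation-reversing elements doubles the maximum order when $g\ge4$. Appendix A lists the extremal graphs with their invariants.

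\section{Graphs of 3-spheres and results in \cite{Z3}}

Graphs are finite and connected, and may have loops and multiple edges. An edge consists of two \emph{opposite half-edges}. Group actions may invert edges, and an action is \emph{faithful} if it is faithful on half-edges. The genus of a graph is the rank of its fundamental group, and $d_v$ is the degree of a vertex $v$.

We use three known results.

\begin{itemize}
\item[(A)] \cite[Section 2]{Z3} Let a finite group $G$ act on $H_g$ preserving orientation. Then there is a $G$-invariant system of disjoint 2-spheres which cuts $H_g$ into punctured 3-spheres. After the punctures are capped off, the stabilizer of each piece acts orthogonally on the resulting 3-sphere. This rests on the equivariant sphere theorem \cite{MSY} and the geometrization of finite group actions \cite{DL}.
\item[(B)] \cite[Lemma 1]{Z2} A faithful action on a graph of genus $g>1$ without vertices of degree one induces an injection into $\Out(F_g)$.
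\item[(C)] \cite{WZ} The maximum order of a finite subgroup of $\Out(F_g)$ is $12$ for $g=2$ and $2^gg!$ for $g>2$.
\end{itemize}

Take the dual graph of the sphere system in (A). Delete vertices of degree one with their edges for as long as possible, and then suppress the vertices of degree two. These operations are equivariant and do not change the outer action on the fundamental group. We call the result a \emph{graph of the action}. Representing each half-edge by the centre of the corresponding cap, we obtain the following.

\begin{proposition}\label{graph}
An orientation-preserving $\pi_1$-faithful action of $G$ on $H_g$ gives a faithful action of $G$ on a graph $\Gamma$ of genus $g$ with all degrees at least three. For each vertex $v$, the stabilizer $G_v$ is embedded in $SO(4)$, and the half-edges at $v$ are identified $G_v$-equivariantly with the points of a set $P_v\subset S^3$.
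\end{proposition}

Our upper bounds use only this proposition. The Euler characteristic of $\Gamma$ gives
$$2(g-1)=\sum_w(d_w-2),$$
and every term is positive. Fix a vertex $v$ of degree $d$, and let $N$ be the size of its orbit $Gv$. Then
\begin{equation}\label{euler}
|G|=N|G_v|,\qquad 2(g-1)=N(d-2)+R,
\end{equation}
where $R$ is the contribution of the vertices outside $Gv$. In particular $R=0$ exactly when $G$ is transitive on vertices.

\begin{lemma}\label{far}
Let $h$ be a half-edge at $v$ whose opposite half-edge is at a vertex $w\notin Gv$. Let $x$ be the size of the orbit $Gh$, and put $j=[G_w:G_h]$ and $\rho=(d_w-2)/j$. Then $j\le d_w$, $j$ divides $x$, and the orbit $Gw$ contributes $\rho x$ to $R$. If $j=d_w=3$, then $\rho=1/3$. Otherwise $\rho\ge1/2$, and even $\rho\ge3/5$ when $j$ is odd.
\end{lemma}

\begin{proof}
Opposite half-edges have the same stabilizer. So each vertex of $Gw$ carries exactly $j$ of the $x$ half-edges opposite to those of $Gh$, and $Gw$ has $x/j$ vertices. The estimates follow from $d_w\ge\max\{3,j\}$.
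\end{proof}

\begin{lemma}\label{circles}
If every set $P_v$ lies in a great circle, then $|G|\le24(g-1)$.
\end{lemma}

\begin{proof}
Since $d_v\ge3$, the great circle $C_v\supset P_v$ is unique, and so is invariant under $G_v$. Its pointwise stabilizer $K_v\subset G_v$ is cyclic, and $|G_v/K_v|\le2d_v$.

Suppose $|K_v|\ge3$, and let $w$ be adjacent to $v$. Then $K_v$ lies in $G_w$, fixes a point of $P_w$, and preserves the tangent line of $C_w$ at that point. The only invariant line of a rotation of $\R^3$ of order at least three is its axis. Hence $K_v\subset K_w$. By connectedness $K_v$ fixes every half-edge of $\Gamma$, contrary to faithfulness.

Thus $|G_v|\le4d_v\le12(d_v-2)$, and (\ref{euler}) gives the bound.
\end{proof}

\section{Vertices in graphs provide $H_g$ with maximum symmetry}

Let $\mu_g$ be the number given in the table of Theorem \ref{mg}. Thus
$$\mu_2=12,\ \ \mu_3=48,\ \ \mu_4=192,\ \ \mu_5=120,\ \ \mu_7=384,\ \ \mu_9=240,\ \ \mu_{25}=1536.$$

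\subsection{To construct the extremal actions}\label{construct}

We use the following finite sets $P\subset S^3$, each with a group $W\subset O(4)$ preserving it. Here $D_k$ is the dihedral group of order $2k$.

\begin{center}
\begin{tabular}{|c|l|c|c|c|}
\hline $P$ & description & $|P|$ & $W$ & $|W|$\\\hline
$\Pi_k$, $k\ge3$ & regular $k$-gons on two orthogonal great circles & $2k$ & $D_k\wr S_2$ & $8k^2$\\\hline
$Q$ & $\{\pm e_1,\pm e_2,\pm e_3,\pm e_4\}$ & $8$ & $\Z_2\wr S_4$ & $384$\\\hline
$\Delta$ & vertices of a regular 4-simplex and their antipodes & $10$ & $S_5\times\Z_2$ & $240$\\\hline
$\Lambda$ & vertices of the regular 24-cell & $24$ & $W(F_4)$ & $1152$\\\hline
\end{tabular}
\end{center}

Each of these sets spans $\R^4$, so $W$ acts faithfully on it, and each $W$ contains a reflection. Write $\Rot(P)$ for the stabilizer of $P$ in $SO(4)$. For $Q$, $\Delta$, $\Lambda$, and for $\Pi_k$ with $k\ge5$, the group $W$ is the full symmetry group of $P$, so $|\Rot(P)|=|W|/2$.

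For a finite set $P\subset S^3$, let $X(P)$ be the complement of small open balls $B_p$ of equal radius centred at the points $p\in P$. We glue copies of such pieces by isometries of their boundary spheres, and smooth the result using radial collars. If the resulting closed manifold is orientable and its dual graph has genus $g$, then it is $H_g$.

\begin{proposition}\label{examples}
For $g\ge4$ there is a $\pi_1$-faithful action of order $2\mu_g$ on $H_g$ which contains orientation-reversing elements. For every $g>1$ we have $m_g\ge\mu_g$.
\end{proposition}

\begin{proof}
In each construction below the group acts faithfully on the dual graph, so the action is $\pi_1$-faithful by (B).

\emph{Roses.} Suppose $P=-P$. Glue $\partial B_p$ to $\partial B_{-p}$ by the reflection in the hyperplane $p^\perp$. These maps reverse the boundary orientations and are permuted by $W$ under conjugation. So $W$ acts on $H_g$ with $g=|P|/2$. The set $\Pi_g$ gives order $8g^2$ for even $g\ge4$. The sets $Q,\Delta,\Lambda$ give orders $384,240,1152$ for $g=4,5,12$.

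\emph{Dipoles.} The group $W\times\Z_2$ acts on the double of $X(P)$, which is $H_g$ with $g=|P|-1$. The set $\Pi_{(g+1)/2}$ gives order $4(g+1)^2$ for odd $g\ge5$. The sets $Q,\Delta,\Lambda$ give orders $768,480,2304$ for $g=7,9,23$.

\emph{Genus 25.} Let $E=\Z_2^4/\langle(1,1,1,1)\rangle$, and let $t_1,\dots,t_4\in E$ be the images of the basis vectors. In $E\times X(Q)$ identify $(s,x)$ with $(s+t_i,x)$ for all $x\in\partial B_{\pm e_i}$. Orient the eight pieces according to the homomorphism $E\to\Z_2$ which sends every $t_i$ to $1$. This shows that the result is orientable. Its dual graph is $K_{4,4}$ with doubled edges, of genus $32-8+1=25$. The group $W=\Z_2\wr S_4$ acts on $E$ by permuting the $t_i$ as it permutes the pairs $\pm e_i$. Hence $E\rtimes W$, of order $3072$, acts on $H_{25}$.

This proves the first statement. Passing to orientation-preserving subgroups gives $m_g\ge\mu_g$ for $g\ge4$.

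For $g=3$ use the rose construction with $P=\{\pm e_1,\pm e_2,\pm e_3\}$. The group $\Z_2\wr S_3\subset O(3)$, of order $48$, embeds in $SO(4)$ by $A\mapsto A\oplus\det A$, and it is faithful on $P$.

For $g=2$ use the dipole construction, with $P$ a regular triangle in the $(e_1,e_2)$-plane and $W=D_3\times\langle r\rangle$. Here $D_3$ fixes $e_3,e_4$ and $r$ is the reflection in $e_4^\perp$. The orientation-preserving subgroup of $W\times\Z_2$ has order $12$. It is faithful on the dipole because $W\cap SO(4)$ is faithful on $P$.
\end{proof}

The actions of order $2g^2$ in \cite[Section 3]{Z3} also come from the configuration $\Pi_g$. They use a subgroup of index two in our orientation-preserving group.

\subsection{Finite invariant sets in $S^3$}

A finite subgroup of $SO(3)$ is cyclic, dihedral or \emph{polyhedral}. The polyhedral groups are $T\cong A_4$, $O\cong S_4$ and $I\cong A_5$. Their orbits on $S^2$ have at least $4$, $6$ and $12$ points respectively.

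We use the description of subgroups of $SO(4)$ by pairs of quaternions; see \cite[Chapter 4]{CS}. The maps $x\mapsto axb^{-1}$ identify $SO(4)/\{\pm1\}$ with $SO(3)\times SO(3)$. For a finite $F\subset SO(4)$, let $\bar F$ be its image there. Let $G_1,G_2$ be the projections of $\bar F$ to the two factors, and $K_1,K_2$ its intersections with them. Then $K_i$ is normal in $G_i$, and
$$G_1/K_1\cong G_2/K_2,\qquad |\bar F|=|G_2||K_1|.$$
The stabilizer in $SO(4)$ of a point of $S^3$ is conjugate to the group of maps $x\mapsto axa^{-1}$. So it projects isomorphically onto each factor.

\begin{lemma}\label{points}
Let $F\subset SO(4)$ be finite, and let $P\subset S^3$ be an $F$-invariant set of $d$ points which is not contained in a great circle. Then one of the following holds.
\begin{itemize}
\item[(a)] $|F|\le14(d-2)$.
\item[(b)] $|F|\le d^2/2$.
\item[(c)] $F$ is transitive on $P$ and $|F|\le d^2$. If $P$ has a fixed point free involution commuting with $F$, then $4$ divides $d$. If $|F|=d^2$, then $F=\Rot(P)$ and $P$ is congruent to $\Pi_{d/2}$ or $\Lambda$.
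\item[(d)] $F$ is transitive on $P$, and $(d,|F|)$ is $(5,60)$, $(8,96)$, $(8,192)$ or $(10,120)$. In the first case $F\cong A_5$. In the last two cases $F=\Rot(P)$, and $P$ is congruent to $Q$ or $\Delta$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
The set $P$ spans a subspace of dimension at least three. So $d\ge3$, and $F$ acts faithfully on $P$.

\medskip\noindent\textbf{Case 1.} \emph{The stabilizer $S$ of some $p\in P$ is cyclic or dihedral.}

Let $Z\subset S$ be a cyclic subgroup of index at most two. Put $m=|Z|$ and $n=|Fp|$, so that $|F|\le2mn$. If $m>1$, then $Z$ fixes a great circle $C\ni p$ pointwise and acts freely outside $C$. Since $P\not\subset C$, we get $d\ge m+1$.

Suppose $m\le5$. The inequality $2md\le14(d-2)$ is equivalent to $(7-m)d\ge14$. So (a) holds unless $m=5$ and $d=6$. In that case $P$ consists of $p$ and one $Z$-orbit. If $F$ moved $p$, it would be 2-transitive on $P$, and we would have six equidistant points in $\R^4$. So $F$ fixes $p$, and $|F|\le10$ gives (a).

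Suppose $m\ge6$. Then $G_1$ and $G_2$ contain rotations of order $m$, so they are cyclic or dihedral and preserve the axes of these rotations. Hence $F$ normalizes a maximal torus of $SO(4)$ containing $Z$. This torus has exactly two invariant great circles, namely $C$ and the orthogonal circle $C^\perp$. Therefore $F$ preserves $\{C,C^\perp\}$.

If $F$ preserves $C$, then $Fp\subset C$ and $m\le d-n$. So $|F|\le2n(d-n)\le d^2/2$, which is (b).

Otherwise some element of $F$ exchanges $C$ and $C^\perp$, and it conjugates $Z$ to a group $Z'$ fixing $C^\perp$ pointwise. An $F$-orbit in $C\cup C^\perp$ has at least $m$ points on each circle. The group $Z\times Z'$ acts freely outside $C\cup C^\perp$. So every $F$-orbit has at least $2m$ points, and in particular $|F|\le2mn\le n^2$. If $P\ne Fp$, then
$$d^2\ge(n+2m)^2\ge8mn\ge4|F|,$$
and (b) holds.

Finally let $P=Fp$. An involution of $P$ commuting with $F$ preserves the fixed set $P\cap C$ of $Z$, which has $d/2$ points. If the involution has no fixed point, then $4$ divides $d$. If $|F|=d^2$, then $m=d/2$, so $P\cap C^\perp$ is a regular $m$-gon, and so is $P\cap C$. Thus $P$ is congruent to $\Pi_m$, and $F=\Rot(P)$ by comparing orders. This is (c).

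\medskip\noindent\textbf{Case 2.} \emph{The stabilizers of all points of $P$ are polyhedral.}

Now $G_1$ and $G_2$ are polyhedral. Say $|K_1|\ge|K_2|$, so that $|G_1|\ge|G_2|$. Assume that (a) fails.

Suppose $K_1=1$. Then $\bar F\cong G_1$, and $|F|\in\{12,24,48,60,120\}$.
\begin{itemize}
\item If $|F|\le24$, then $d=3$. If $|F|=48$, then $d\le5$. In neither case can $F$ act faithfully on $P$.
\item If $|F|=60$, then $F\cong A_5$ and $d\le6$. If $F$ fixed a point $p$, every orbit other than $\{p\}$ and $\{-p\}$ would have at least $12$ points. So all stabilizers are $T$, and $P$ is one orbit of five points.
\item If $|F|=120$, then $-1\in F$ and $d\le10$. The group $\bar F\cong A_5$ permutes the antipodal pairs of $P$. This action is nontrivial, because $F$ is faithful on $P$ and is not a 2-group. So there are five pairs, $d=10$, and $F$ is transitive with stabilizer $T$. The binary icosahedral group does not contain $A_4$, so $F\cong A_5\times\{\pm1\}$. An $A_5$-orbit in $P$ consists of five equidistant points. Hence $P$ is congruent to $\Delta$, and $F=\Rot(P)$.
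\end{itemize}

Suppose $K_1\ne1$. A nontrivial normal subgroup of a polyhedral group is the Klein four-group, or has order at least $12$ and index at most two. Each element of $K_1$ lifts to a left multiplication in $F$, and the lift of an involution has square $-1$. So $F$ contains a group of $2|K_1|$ left multiplications, and this group acts freely on $S^3$. Thus every orbit has size divisible by $2|K_1|$, and $|F|=2|G_2||K_1|$.

If $|K_1|\ge12$, then $|G_2|\le|G_1|\le2|K_1|$, so $|F|\le(2|K_1|)^2$. If $P$ has more than one orbit, this gives (b). Otherwise $|F|\le d^2$ and $4$ divides $d$. Equality forces $G_1=O$, $K_1=T$ and $d=24$. Then $P$ is a coset of the binary tetrahedral group, so it is congruent to $\Lambda$, and $F=\Rot(P)$ has order $576$. This is (c).

If $|K_1|=4$, then $|F|$ is $96$ or $192$, and $8$ divides $d$. Since (a) fails and $192<14\cdot14$, we have $d=8$, and $F$ is transitive. For $|F|=192$ the stabilizer of $p\in P$ is $O$. It permutes the six points of $P\setminus\{\pm p\}$ as the vertices of an octahedron. This octahedron lies in $p^\perp$, because $P=-P$. So $P$ is congruent to $Q$, and $F=\Rot(P)$. This is (d).
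\end{proof}

\subsection{Maximum orders and detailed classification}

\begin{theorem}\label{detailed}
For every $g>1$ we have $m_g=\mu_g$. Let $g\ge4$, and let $\Gamma$ be a graph of an orientation-preserving $\pi_1$-faithful action of $G$ on $H_g$ with $|G|=m_g$. Then $G$ is transitive on the half-edges of $\Gamma$, we have $G_v=\Rot(P_v)$, and $(\Gamma,P_v)$ is one of the pairs listed for $g$ in Appendix A. All these pairs occur.
\end{theorem}

\begin{proof}
Proposition \ref{examples} gives $m_g\ge\mu_g$, and its proof realizes all the listed pairs. For $g=2,3$ the reverse inequality is (C).

Let $g\ge4$ and $|G|\ge\mu_g$. We will show that $|G|=\mu_g$ and identify $\Gamma$. For all $g\ge4$,
\begin{equation}\label{low}
\mu_g\ge2(g+1)^2\qquad\text{and}\qquad\mu_g>28(g-1).
\end{equation}
The first inequality is clear from the table. The second follows from the first for $g\ge11$. For $g=4,\dots,10$ it follows from the values $192,120,144,384,256,240,400$.

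By Lemma \ref{circles} there is a vertex $v$ such that $P_v$ is not contained in a great circle. Apply Lemma \ref{points} to $F=G_v$ and $P=P_v$, with $d,N,R$ as in (\ref{euler}). Alternative (a) would give $|G|\le14N(d-2)\le28(g-1)$, so it does not hold.

\medskip\noindent\textbf{Alternatives (b) and (c).} Here $14(d-2)<|F|\le d^2$, so $d\ge12$.

Suppose $N\ge2$. Then $d\le g+1$ by (\ref{euler}). The function $d^2/(d-2)$ is strictly increasing for $d\ge4$, so
$$|G|\le Nd^2\le2(g-1)\frac{d^2}{d-2}\le2(g+1)^2\le\mu_g.$$
Equality must hold throughout. So $g$ is odd and not exceptional, $d=g+1$, $N=2$, $R=0$ and $|F|=d^2$. We are in alternative (c), so $G$ is transitive on half-edges. Hence $\Gamma$ is the dipole, and $P_v$ is $\Pi_{(g+1)/2}$ or $\Lambda$.

Suppose $N=1$, so that $d\le2g$. If $g$ is even, then $|G|\le d^2\le4g^2\le\mu_g$, and again equality holds throughout. So $g\ne4$, $\Gamma$ is the rose, and $P_v$ is $\Pi_g$ or $\Lambda$.

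It remains to exclude $N=1$ with $g$ odd. Alternative (b) gives $|G|\le2g^2<\mu_g$, so (c) holds. If $R=0$, then $\Gamma$ is a rose. Passing to the opposite half-edge is then a fixed point free involution of $P_v$ commuting with $F$. So $4$ divides $d=2g$, which is false.

If $R>0$, then by transitivity all edges at $v$ lead to one orbit $Gw\ne Gv$. Apply Lemma \ref{far} with $x=d$. If $j=d_w=3$, then $\Gamma$ consists of $v$ and $d/3$ further vertices, each joined to $v$ by three edges. Its genus $2d/3$ is even, which is false. Otherwise $R\ge d/2$, so $2g\ge3d/2$ and
$$|G|\le d^2\le16g^2/9<\mu_g.$$

\medskip\noindent\textbf{Alternative (d) with $R>0$.} All edges at $v$ lead to one orbit $Gw\ne Gv$, and Lemma \ref{far} with $x=Nd$ gives $R\ge Nd/3$. Hence
$$|G|\le\frac{2|F|}{4d/3-2}\,(g-1).$$
For $(d,|F|)=(5,60)$, $(8,96)$, $(10,120)$ the coefficient is less than $26$, contrary to (\ref{low}).

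For $(8,192)$, the stabilizer of a half-edge at $v$ is $O$. It fixes a point $q\in P_w$, and $P_w$ contains a point other than $\pm q$. So $d_w\ge7$, and $\rho\ge(d_w-2)/d_w\ge5/7$. Now (\ref{euler}) gives $g-1\ge41N/7$.
\begin{itemize}
\item If $N=1$, then $g\ge7$ and $|G|=192<240\le\mu_g$.
\item If $N=2$, then $g\ge13$ and $|G|=384<392\le\mu_g$.
\item If $N\ge3$, then $g\ge19$ and $|G|=192N<33(g-1)<2(g+1)^2$.
\end{itemize}
So this case does not occur.

\medskip\noindent\textbf{Alternative (d) with $R=0$.} Now $G$ is transitive on half-edges, and $g-1=N(d-2)/2$. If all edges at $v$ lead to one vertex, then $N\le2$. For $N=1$ the graph is a rose, and for $N=2$ it is a dipole.

\emph{The pair $(8,96)$.} Here $g=3N+1$ and $|G|=32(g-1)$. This is less than $\mu_g$ for $g=4,7,10$, and less than $2(g+1)^2$ for $g\ge13$.

\emph{The pair $(10,120)$.} Here $g=4N+1$ and $|G|=30(g-1)$, which is less than $2(g+1)^2$ for $g\ge13$. There remain the rose of genus $5$ and the dipole of genus $9$, and for these $|G|=\mu_g$.

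\emph{The pair $(5,60)$.} Here $g=3N/2+1\equiv1\pmod3$ and $|G|=40(g-1)$. This is less than $\mu_g$ for $g=4,7,10,16$, and less than $2(g+1)^2$ for $g\ge19$. There remains $g=13$, with $N=8$. The group $F\cong A_5$ is primitive on the five half-edges at $v$, so they lead to five different vertices. Thus $\Gamma$ is a simple 5-regular graph on eight vertices. Its complement is 2-regular and vertex-transitive, so it is an 8-cycle or two 4-cycles. The automorphism group of $\Gamma$ is therefore a 2-group, and it cannot contain $A_5$.

\emph{The pair $(8,192)$.} Here $g=3N+1$ and $|G|=64(g-1)$. For $N=1,2$ we get the rose of genus $4$ and the dipole of genus $7$, with $|G|=\mu_g$. For $N=9$ we have $|G|=1728<\mu_{28}$. For $N\ge10$ we have $g\ge31$ and $|G|<2(g+1)^2$.

Let $3\le N\le8$. The half-edges at $v$ which lead to a given neighbour form a block for the action of $F$ on $Q$. The point stabilizer has orbits of sizes $1,1,6$, so a block is a point, an antipodal pair, or all of $Q$. Points would give $N\ge9$, and all of $Q$ would give $N\le2$. So $\Gamma$ is obtained by doubling the edges of a simple 4-regular graph $\Gamma_0$, and $F$ induces $S_4$ on the four neighbours of $v$.

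These neighbours are therefore pairwise adjacent or pairwise non-adjacent. In the first case $N=5$ and $|G|=960<\mu_{16}$. In the second case $\Gamma_0$ has no triangles. Two adjacent vertices then have disjoint sets of neighbours, and neither set contains an edge. So $N=8$, $\Gamma_0=K_{4,4}$, $g=25$, and $|G|=1536=\mu_{25}$.
\end{proof}

Theorems \ref{mg} and \ref{graphs} follow. For $g=12,23$ the two vertex groups $\Rot(\Pi_{12})$ and $\Rot(\Lambda)$ are not conjugate, since only the first preserves a pair of great circles.

\section{Maximum order of the cyclic case}

The construction below is the one in \cite[Section 3]{Z3}, where $b=a+1$. The better constant comes from choosing $a$ and $b$ in a different ratio.

\begin{proposition}\label{cycex}
For every $g>1$ we have $c_g\ge\gamma(g)$.
\end{proposition}

\begin{proof}
Let $a=3\alpha$ and $b=2\beta$ be coprime. Let $G=\Z_a\times\Z_b\cong\Z_{ab}$ act on $S^3\subset\mathbb C^2$, with $\Z_a$ rotating the second coordinate and $\Z_b$ the first. Let $P$ be the union of a regular $b$-gon on the first coordinate circle and a regular $a$-gon on the second.

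In $X(P)$, glue the boundary spheres of the $b$-gon in antipodal pairs, as in the rose construction. Divide the $a$-gon into the $\alpha$ orbits of the subgroup of order three. For each such triple $\tau$, attach an oppositely oriented copy of $X(\tau)$ along its three boundary spheres.

The result is $H_g$ with $g=\beta+2\alpha$. The group $G$ acts on it preserving orientation, and $G$ is faithful on $P$. By (B) the action is $\pi_1$-faithful, and its order is $6\alpha\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $g\ge9$, and let a cyclic group $G$ of order $n>5g^2/8$ act as in Proposition \ref{graph}. We will show that $n\le\gamma(g)$. Note that $5g^2/8$ exceeds both $6(g-1)$ and $(g+1)^2/2$.

If a half-edge at a vertex $v$ had trivial stabilizer, then (\ref{euler}) would give $n\le Nd\le3N(d-2)\le6(g-1)$. So every half-edge has nontrivial stabilizer.

A cyclic group $G_v\subset SO(4)$ acts by rotations on two orthogonal great circles. Its only possible nontrivial point stabilizers are the pointwise stabilizers $A$ and $B$ of these circles. Since $A\cap B=1$, the orders $a=|A|$ and $b=|B|$ are coprime.

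Opposite half-edges have the same stabilizer, and $G$ acts faithfully on the connected graph $\Gamma$. So there is a vertex $v$ at which both $A$ and $B$ occur as stabilizers of half-edges. Let $\Omega_A$ and $\Omega_B$ be the $G$-orbits of two such half-edges, and put $k=n/ab$. Then $|\Omega_A|=kb$, $|\Omega_B|=ka$ and $N\le k$. With $s=a+b\ge5$ we get
$$2(g-1)\ge ks-2N\ge k(s-2).$$
If $k\ge2$, then $s\le g+1$, and
$$n\le\frac{ks^2}{4}\le\frac{g-1}{2}\cdot\frac{s^2}{s-2}\le\frac{(g+1)^2}{2}.$$
Hence $k=1$, $n=ab$ and $G=G_v$. We may assume that $a$ is odd.

Suppose that $\Omega_A$ and $\Omega_B$ lead to the same orbit $Gw$, with $w\ne v$. Then $G_w\supset AB=G$, so $w$ is a fixed vertex of degree at least $s$. This gives $g-1\ge s-2$ and $n\le(g+1)^2/4$, which is excluded.

Define $\rho_A$ according to the half-edges opposite to those of $\Omega_A$. Put $\rho_A=0$ if they form $\Omega_A$ itself, and $\rho_A=1$ if they form another orbit at $v$. If they lie at other vertices, let $\rho_A$ be the number $\rho$ of Lemma \ref{far}. Define $\rho_B$ in the same way. The two contributions are counted on different half-edges or different vertices, so (\ref{euler}) gives
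\begin{equation}\label{cyc}
2g\ge(1+\rho_A)\,b+(1+\rho_B)\,a .
\end{equation}
By the inequality of arithmetic and geometric means, $n\le g^2/\big((1+\rho_A)(1+\rho_B)\big)$. Therefore
$$(1+\rho_A)(1+\rho_B)<8/5 .$$

Since $|\Omega_B|=a$ is odd, $\rho_B\ne0$. Since $\rho_B<3/5$, the orbit $\Omega_B$ leads to other vertices, and the index $j$ in Lemma \ref{far} is odd because it divides $a$. That lemma now gives $j=d_w=3$ and $\rho_B=1/3$, and so $3$ divides $a$. Then $\rho_A<1/5$, which forces $\rho_A=0$. In particular $b$ is even.

Any further orbit of half-edges at $v$ would have size $a$ or $b$. It would raise one of the coefficients in (\ref{cyc}) by $1$, and their product to at least $7/3$. So there is no such orbit. The graph consists of $v$, of $b/2$ loops at $v$, and of $a/3$ vertices each joined to $v$ by three edges. With $a=3\alpha$ and $b=2\beta$ we have $g=2\alpha+\beta$ and $n=6\alpha\beta\le\gamma(g)$.

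For $2\alpha+\beta=g$ we have the identity
$$6\alpha\beta=\tfrac34\big(g^2-(4\alpha-g)^2\big).$$
So $\gamma(g)\le3g^2/4$. With Proposition \ref{cycex}, this proves the inequalities of the theorem.

Finally fix $0<\eta<1/12$. By the prime number theorem for progressions modulo $3$, for all large $g$ there is an odd prime $\alpha$ with
$$g/4<\alpha<(1/4+\eta)g\qquad\text{and}\qquad\alpha\not\equiv-g\pmod3 .$$
Put $\beta=g-2\alpha$. Then $3$ does not divide $\beta$. Since $3<g/\alpha<4$, the prime $\alpha$ does not divide $g$, and hence does not divide $\beta$. So $\gcd(3\alpha,2\beta)=1$, and $\gamma(g)\ge\frac34(1-16\eta^2)g^2$.

Thus $\gamma(g)/g^2\to3/4$. In particular $\gamma(g)>5g^2/8$ for all large $g$, and then $c_g=\gamma(g)$.
\end{proof}

\section{Maximum order when orientation may be reversed}

Let $M_g$ be the maximum order of a $\pi_1$-faithful action on $H_g$, with no condition on orientations.

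\begin{theorem}\label{Mg}
We have $M_2=12$, $M_3=48$, and $M_g=2m_g$ for $g\ge4$. Thus $M_g$ is given by the following table.
\begin{center}
\begin{tabular}{|c|c|}
\hline $M_g$ & $g$\\\hline
$12(g-1)$ & $2$\\\hline
$24(g-1)$ & $3$\\\hline
$60(g-1)$ & $5,\ 9$\\\hline
$128(g-1)$ & $4,\ 7,\ 25$\\\hline
$8g^2$ & all other even $g$\\\hline
$4(g+1)^2$ & all other odd $g$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The orientation-preserving subgroup has index at most two and is again $\pi_1$-faithful. So $m_g\le M_g\le2m_g$. For $g\ge4$ the upper bound is attained by Proposition \ref{examples}. For $g=2,3$, the number $m_g$ is already the maximum order in (C).
\end{proof}

\begin{remark}
(1) Let $G$ be any finite group acting faithfully on $H_g$ and preserving orientation. By \cite[Section 1 and Proposition 2]{Z3}, the kernel $G_0$ of $G\to\Out(F_g)$ is cyclic, and $G/G_0$ acts $\pi_1$-faithfully on $H_g/G_0\cong H_g$. So $G_0$ has index at most $m_g$, and this bound is sharp for every $g$.

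(2) The numbers $m_g$, $c_g$ and $M_g$ bound the corresponding $\pi_1$-faithful actions on the orientable 4-dimensional handlebody of genus $g$, whose boundary is $H_g$. All our examples extend over this handlebody: use 4-balls in place of 3-spheres, and glue them along the balls $B_p$. So Theorems \ref{mg}, \ref{cyclic} and \ref{Mg} hold for 4-dimensional handlebodies too.
\end{remark}

\appendix
\section{Table of extremal graphs with invariants}

The table lists the graphs of the orientation-preserving actions of order $m_g$ for $g\ge4$. As before, $N$ is the number of vertices and $d$ is their degree. The set $P_v$ is given up to congruence, in the notation of Section \ref{construct}. The genera $12$ and $23$ each occur in two rows.

\begin{center}
\begin{tabular}{|l|l|c|c|c|c|c|}
\hline $g$ & graph & $N$ & $d$ & $P_v$ & $|G_v|$ & $|G|$\\\hline
even, $g\ge6$ & rose & $1$ & $2g$ & $\Pi_g$ & $4g^2$ & $4g^2$\\\hline
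odd, $g\ge11$, $g\ne25$ & dipole & $2$ & $g+1$ & $\Pi_{(g+1)/2}$ & $(g+1)^2$ & $2(g+1)^2$\\\hline
$4$ & rose & $1$ & $8$ & $Q$ & $192$ & $192$\\\hline
$7$ & dipole & $2$ & $8$ & $Q$ & $192$ & $384$\\\hline
$25$ & doubled $K_{4,4}$ & $8$ & $8$ & $Q$ & $192$ & $1536$\\\hline
$5$ & rose & $1$ & $10$ & $\Delta$ & $120$ & $120$\\\hline
$9$ & dipole & $2$ & $10$ & $\Delta$ & $120$ & $240$\\\hline
$12$ & rose & $1$ & $24$ & $\Lambda$ & $576$ & $576$\\\hline
$23$ & dipole & $2$ & $24$ & $\Lambda$ & $576$ & $1152$\\\hline
\end{tabular}
\end{center}

\begin{thebibliography}{WWZZ}

\bibitem[CS]{CS} J.~H. Conway and D.~A. Smith, \emph{On Quaternions and Octonions}, A K Peters, 2003.

\bibitem[DL]{DL} J. Dinkelbach and B. Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, \emph{Geom. Topol.} 13 (2009), 1129--1173.

\bibitem[MSY]{MSY} W.~H. Meeks, L. Simon and S.-T. Yau, Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature, \emph{Ann. of Math.} 116 (1982), 621--659.

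\bibitem[MZ]{MZ} M. Mecchia and B. Zimmermann, On finite groups of isometries of handlebodies in arbitrary dimensions and finite extensions of Schottky groups, arXiv:1405.1979.

\bibitem[WWZZ]{WWZZ} C. Wang, S. Wang, Y. Zhang and B. Zimmermann, Graphs in the 3-sphere with maximum symmetry, arXiv:1510.00822.

\bibitem[WZ]{WZ} S. Wang and B. Zimmermann, The maximum order of finite groups of outer automorphisms of free groups, \emph{Math. Z.} 216 (1994), 83--87.

\bibitem[Z1]{Z1} B. Zimmermann, \"Uber Abbildungsklassen von Henkelk\"orpern, \emph{Arch. Math.} 33 (1979), 379--382.

\bibitem[Z2]{Z2} B. Zimmermann, Finite groups of outer automorphisms of free groups, \emph{Glasgow Math. J.} 38 (1996), 275--282.

\bibitem[Z3]{Z3} B. Zimmermann, On finite groups acting on a connected sum of 3-manifolds $S^2\times S^1$, \emph{Fund. Math.} 226 (2014), 131--142.

\bibitem[Z4]{Z4} B. Zimmermann, On upper and lower bounds for finite group-actions on bounded surfaces, handlebodies, closed handles and finite graphs, \emph{Rend. Istit. Mat. Univ. Trieste} 51 (2019), 167--179.

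\end{thebibliography}
\end{document}
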